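\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\U{\mathcal{U}}
\def\pd#1#2{\frac{\partial #1}{\partial #2}}

\title{Nonholonomic St\"ackel Systems and the Arnold--Liouville Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the nonholonomic Hamilton--Jacobi equation can be solved by orthogonal separation of variables, and when separation leads to integrable motion.
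We first prove a St\"ackel theorem in quasivelocities that needs neither a symmetry nor a Hamiltonization.
For Chaplygin systems, separation produces invariant tori, but the motion on them may be chaotic.
Our main result says that the motion on these tori is linearizable for all separable potentials if and only if the system carries a \emph{second} St\"ackel matrix, which may be unrelated to the first.
If it does, the system is integrable by quadratures and preserves a measure.
If it does not, and its coefficients are analytic, linearizability fails on an open dense subset of the separable potentials that have a nondegenerate minimum.
We prove a similar criterion for invariant measures.
It follows that, with three or more degrees of freedom, there are integrable St\"ackel systems with no reducing multiplier, and measure-preserving ones that are not integrable.
For orthogonal separation, these results answer two questions of Ohsawa and Bloch.
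\end{abstract}

\maketitle

\section{Introduction}
\subsection{The Hamilton--Jacobi Method}
For unconstrained systems, the Hamilton--Jacobi method rests on three classical results.
The theorem of St\"ackel and Eisenhart \cite{St,Ei} describes the systems whose Hamilton--Jacobi equation separates in orthogonal coordinates.
Jacobi's theorem converts a complete solution into quadratures.
The Arnold--Liouville theorem shows that the compact regular level sets of the resulting integrals are tori with linear flows (see, e.g., \cite{Ar}).

\subsection{The Nonholonomic Hamilton--Jacobi Equation}
Let $\D\subset TQ$ be a constraint distribution and $\M\subset T^*Q$ the constrained momentum space.
Building on Iglesias-Ponte et al.\ \cite{ILM}, Ohsawa and Bloch \cite{OB} wrote the nonholonomic Hamilton--Jacobi equation for a one-form $\gamma:Q\to\M$ as
\begin{equation}\label{eq:HJ}
  H\circ\gamma=E,\qquad d\gamma|_{\D\times\D}=0,
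\end{equation}
and used it to integrate four examples.
Cari\~nena et al.\ \cite{Ca} related its complete solutions to constants of motion.

The examples in \cite{OB} are solved by an ansatz, and that paper leaves two questions about them open.
What are the ``right'' variables for separation, and are they related to quasivelocities?
How is separation related to conserved quantities and to measure-preservation?
Behind both is the problem raised in its introduction: What replaces the Arnold--Liouville theorem?

\subsection{Integrability with and without Hamiltonization}
Two general routes lead from first integrals to quasi-periodic motion of a nonholonomic system.
One is the theorem of Kozlov \cite{Ko}, which needs an invariant measure and two-dimensional invariant manifolds.
The other is to make the reduced system Hamiltonian by Chaplygin's reducing multiplier \cite{Ch}, and then to separate variables in the usual way.
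This is done, for example, by Fedorov and Jovanovi\'c \cite{FJ}, Ohsawa et al.\ \cite{OFBZ}, and Grigoryev et al.\ \cite{GST}; see \cite{GM} for conditions under which a multiplier exists.
On the other hand, Bates et al.\ \cite{BFS} argued that one should not expect a general nonholonomic analogue of a complete integral.
To our knowledge, it has not been determined which separable nonholonomic systems are integrable, or whether they all have to be Hamiltonizable.

\subsection{Main Results}
Let $k\ge2$ be the rank of $\D$.
We first show that Eq.~\eqref{eq:HJ} separates in an orthogonal frame of $\D$ exactly when the Hamel coefficients of the frame vanish and $H$ has St\"ackel form with respect to it.
Such a frame exists if and only if there are $k$ simultaneously diagonal quadratic integrals in involution (Theorem~\ref{thm:Stackel}).

For a Chaplygin system, we then obtain the normal form
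\begin{equation}\label{eq:clocks}
  \dot x_i=c_i(x)\pd{h_i}{p_i},\qquad \dot p_i=-c_i(x)\pd{h_i}{x_i},\qquad
  h_i=\tfrac12p_i^2+U_i(x_i)-\Phi_i(x_i)\lambda=0 .
\end{equation}
Here $\Phi_i$ is the $i$-th row of a St\"ackel matrix, $\lambda\in\R^k$ is the vector of separation constants, and the $U_i$ determine the potential.
So the system consists of $k$ one-dimensional oscillators, each running at a rate $c_i$ that depends on all the positions.
Without constraints, $(c_1,\dots,c_k)$ is a row of $\Phi^{-1}$.
With constraints, the rates can be arbitrary positive functions.

Our main result, Theorem~\ref{thm:AL}, says that the invariant tori are linearizable for all $U$ if and only if $(c_1,\dots,c_k)$ is proportional to a row of the inverse of \emph{some} St\"ackel matrix $\Psi$.
For analytic rates, the only alternative is that linearizability fails for generic $U$ with a nondegenerate minimum.
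The substance is the necessity of the condition.
Following Poincar\'e, we look at resonant tori, and we find that the obstruction to closing all of their orbits is the expression that appears in the classical separability test of Levi-Civita and Eisenhart.
The same computation gives the exact condition for an invariant measure (Theorem~\ref{thm:measure}).
For the systems \eqref{eq:clocks} we thus have
\[
  \text{reducing multiplier}\ \Longrightarrow\ \text{Arnold--Liouville property}\ \Longrightarrow\ \text{invariant measure}.
\]
For $k\ge3$ neither implication can be reversed, and separation alone implies none of the three properties.

\subsection{Outline of the Paper}
Section~\ref{sec:setup} recalls the equations of motion in a moving frame and defines separation.
Section~\ref{sec:Stackel} proves the St\"ackel theorem and derives Eq.~\eqref{eq:clocks}.
Section~\ref{sec:AL} states and proves the main results.
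In Section~\ref{sec:examples} we revisit the examples of \cite{OB}, and then give integrable and chaotic examples for a particle in Euclidean space.

\section{Nonholonomic Mechanics in Quasivelocities}\label{sec:setup}
\subsection{Hamilton's Equations in a Moving Frame}
All objects are smooth unless stated otherwise.
Consider the Lagrangian $\frac12g(v,v)-V(q)$, where $g$ is a Riemannian metric on $Q$, with the constraint $\dot q\in\D$.
Let $P:TQ\to\D$ be the orthogonal projection, and let $e_1,\dots,e_k$ be a local frame of $\D$.
Define the quasivelocities $v^i$, the momenta $p_i$, and the Hamel coefficients $C_{ij}^l$ by
\[
  \dot q=\sum_iv^ie_i,\qquad p_i=g(\dot q,e_i),\qquad P[e_i,e_j]=\sum_lC_{ij}^le_l .
\]
Then $(q,p)$ are coordinates on $\M$, and $v^i=\partial H/\partial p_i$.
The equations of motion are (see, e.g., \cite{VM,BMZ})
\begin{equation}\label{eq:Hamel}
  \dot q=\sum_i\pd{H}{p_i}e_i,\qquad
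  \dot p_i=-e_iH-\sum_{j,l}C_{ij}^lp_l\pd{H}{p_j},
\end{equation}
where $e_i$ differentiates at fixed $p$.
Equivalently, $\dot F=\{F,H\}$ for the nonholonomic bracket
\begin{equation}\label{eq:bracket}
  \{F,F'\}=\sum_i\Big(e_iF\,\pd{F'}{p_i}-\pd{F}{p_i}\,e_iF'\Big)-\sum_{i,j,l}C_{ij}^lp_l\pd{F}{p_i}\pd{F'}{p_j}.
\end{equation}

\subsection{Separated Solutions and Diagonal Integrals}
With $\gamma_i=\gamma(e_i)$, the second condition in Eq.~\eqref{eq:HJ} reads
\begin{equation}\label{eq:closed}
  e_i\gamma_j-e_j\gamma_i=\sum_lC_{ij}^l\gamma_l .
\end{equation}
A \emph{complete solution} is a family of solutions of Eq.~\eqref{eq:HJ}, with parameter $\lambda$ in an open subset of $\R^k$ and with $E=E(\lambda)$, such that $\det(\partial\gamma_i/\partial\lambda_\alpha)\ne0$.

\begin{definition}
A function $f$ on $Q$ is \emph{of type $i$} if $e_jf=0$ for all $j\ne i$.
Equation~\eqref{eq:HJ} \emph{separates} in the frame $(e_i)$ if it has a complete solution with each $\gamma_i$ of type $i$.
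A \emph{St\"ackel matrix} is a pointwise invertible $k\times k$ matrix $\Phi$ whose $i$-th row $\Phi_i$ consists of functions of type $i$.
\end{definition}

For $\D=TQ$ and a coordinate frame, these are the classical notions.

\begin{definition}
A \emph{full set of diagonal integrals} consists of first integrals $F_1=H,F_2,\dots,F_k$ that, in some orthogonal frame of $\D$, have the form
\[
  F_\alpha=\tfrac12\sum_iW_{\alpha i}(q)\,p_i^2+V_\alpha(q),\qquad \det W\ne0 .
\]
\end{definition}

\section{Nonholonomic St\"ackel Theorem}\label{sec:Stackel}
\subsection{Characterization of Separable Systems}

\begin{theorem}[Nonholonomic St\"ackel]\label{thm:Stackel}
Near any point $q_0\in Q$, the following are equivalent:
\begin{enumerate}
\item[(i)] Equation~\eqref{eq:HJ} separates in some orthogonal frame of $\D$.
\item[(ii)] There are an orthogonal frame with $C_{ij}^l=0$, a St\"ackel matrix $\Phi$, and functions $U_i$ of type $i$ such that
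\begin{equation}\label{eq:H}
  H=\sum_iw_i\big(\tfrac12p_i^2+U_i\big),\qquad w_i=(\Phi^{-1})_{1i}.
\end{equation}
\item[(iii)] There is a full set of diagonal integrals in involution for the bracket \eqref{eq:bracket}.
\end{enumerate}
Moreover, for any full set of diagonal integrals $F=(F_1,\dots,F_k)^T$, in involution or not, one can rescale the frame so that
\begin{equation}\label{eq:sep}
  \tfrac12p_i^2+U_i=\Phi_iF
\end{equation}
with a St\"ackel matrix $\Phi$ and functions $U_i$ of type $i$, and so that the equations of motion become
\begin{equation}\label{eq:canonical}
  \dot q=\sum_i\pd{H}{p_i}e_i,\qquad \dot p_i=-e_iH .
\end{equation}
\end{theorem}

\begin{proof}
Assume (i).
The left-hand side of Eq.~\eqref{eq:closed} vanishes, and differentiating the right-hand side in $\lambda$ gives $C_{ij}^l=0$.
Write $H=\frac12\sum_iw_ip_i^2+V$.
Choose $\lambda^0$ with all $\gamma_i(q_0)\ne0$, and set $\Phi_{i\alpha}=\gamma_i\,\partial\gamma_i/\partial\lambda_\alpha$ at $\lambda^0$.
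This is a St\"ackel matrix near $q_0$.
Differentiating $H\circ\gamma=E(\lambda)$ shows that the row vector $w\Phi$ is constant.
It is nonzero, so after multiplying $\Phi$ on the right by a constant matrix it equals $(1,0,\dots,0)$.
The functions $U_i=E\Phi_{i1}-\frac12\gamma_i^2$, taken at $\lambda^0$, then give (ii).

Conversely, under (ii), the formula $\gamma_i=\sqrt{2(\Phi_i\lambda-U_i)}$ defines a separated complete solution with $E=\lambda_1$, for $\lambda$ in an open set on which the radicands are positive.
So (i) holds.

Next we record a computation.
Suppose that Eq.~\eqref{eq:sep} holds with a St\"ackel matrix and with $U_i$ of type $i$.
Differentiating it and putting $W=\Phi^{-1}$, we get
\begin{equation}\label{eq:dF}
  e_iF_\alpha=W_{\alpha i}\big(e_iU_i-(e_i\Phi_i)F\big),\qquad \pd{F_\alpha}{p_i}=W_{\alpha i}\,p_i .
\end{equation}
The first sum in Eq.~\eqref{eq:bracket} therefore cancels, and
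\begin{equation}\label{eq:FF}
  \{F_\alpha,F_\beta\}=-\sum_{i,j,l}W_{\alpha i}W_{\beta j}C_{ij}^l\,p_ip_jp_l .
\end{equation}
Since $W$ is invertible, the $F_\alpha$ are in involution if and only if all $C_{ij}^l$ vanish.
Thus (ii) implies (iii), with $F$ defined by Eq.~\eqref{eq:sep}.
Also, (iii) implies (ii) once the last assertion of the theorem is proved.

To prove that assertion, make the frame orthonormal.
Put $\Phi=W^{-1}$, $U=\Phi\,(V_1,\dots,V_k)^T$, and $R_i(q,\lambda)=\Phi_i\lambda-U_i$, so that $\frac12p_i^2=R_i(q,F)$.
Differentiating this identity along the motion gives
\[
  -p_i\,e_iV-\sum_{j,l}C_{ij}^l\,p_ip_jp_l=\sum_jp_j\,(e_jR_i)(q,F).
\]
Note that $F$ is even in each momentum.
The terms that are odd in three distinct momenta give
\begin{equation}\label{eq:skew}
  C_{ij}^l+C_{il}^j=0\qquad\text{for distinct }i,j,l.
\end{equation}
For $j\ne i$, the terms that are odd in $p_j$ alone give $e_jR_i=-2C_{ij}^iR_i$ at $\lambda=F(q,p)$.
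These values of $\lambda$ contain an open set, so
\[
  e_j\Phi_i=-2C_{ij}^i\Phi_i,\qquad e_jU_i=-2C_{ij}^iU_i\qquad(j\ne i).
\]
Choose a constant vector $\ell$ with $\Phi_i\ell>0$ near $q_0$ for all $i$, and put $s_i=(\Phi_i\ell)^{-1/2}$.
Then $e_j\ln s_i=C_{ij}^i$ for $j\ne i$.
Replace $e_i,p_i,\Phi_i,U_i$ by $s_ie_i,\ s_ip_i,\ s_i^2\Phi_i,\ s_i^2U_i$.
Equation~\eqref{eq:sep} is preserved, and the new $\Phi_i$ and $U_i$ are of type $i$.
The new coefficient $C_{ij}^i$ is $s_j(C_{ij}^i-e_j\ln s_i)=0$.
Together with Eq.~\eqref{eq:skew}, this shows that $\Lambda_{ijl}=g([e_i,e_j],e_l)$ is totally skew-symmetric in the new frame.
The last sum in Eq.~\eqref{eq:Hamel} equals $\sum_{j,l}\Lambda_{ijl}v^jv^l=0$, which gives Eq.~\eqref{eq:canonical}.
\end{proof}

\begin{remark}
The construction of $\Phi$ from a complete solution is St\"ackel's.
For unconstrained versions of (iii), see \cite{Ei,KM,AM}.
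That a totally skew-symmetric term changes the bracket but not the motion is familiar from gauge transformations of nonholonomic brackets \cite{GMo}.
\end{remark}

\subsection{Separable Chaplygin Systems}
Separation on $Q$ itself puts no restriction on the complexity of the motion.
The standard horizontal vector fields on a frame bundle show this:

\begin{proposition}\label{prop:universal}
For every nonholonomic system with $V=0$, there is a separable nonholonomic system on the bundle $\pi:\tilde Q\to Q$ of orthonormal frames of $\D$ whose motions project onto the motions of the given system.
\end{proposition}

\begin{proof}
Let $\nabla=P\nabla^g$ be the metric connection on $\D$ induced by the Levi-Civita connection.
The given motions are the curves tangent to $\D$ with $\nabla_{\dot q}\dot q=0$.
At a frame $u=(u_1,\dots,u_k)$, let $\tilde e_i$ be the horizontal lift of $u_i$, and let $\vartheta^l=g(u_l,T\pi(\cdot))$.
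Extend $u$ to a local frame with $\nabla u_l=0$ at $\pi(u)$.
Pulling back by this section gives $d\vartheta^l(\tilde e_i,\tilde e_j)=-g(u_l,[u_i,u_j])=0$, and so $\vartheta^l([\tilde e_i,\tilde e_j])=0$.
Constrain the velocity to the span of the $\tilde e_i$, and choose a metric in which they are orthonormal and orthogonal to $\bigcap_l\ker\vartheta^l$.
Then Theorem~\ref{thm:Stackel}(ii) holds with $\Phi$ constant and $U=0$.
The motions are the integral curves of the fields $\sum_ip_i\tilde e_i$ with $p$ constant, and these project as claimed.
\end{proof}

We therefore look for integrability on a reduced configuration space of dimension $k$.
Recall that the system is a \emph{Chaplygin system} if a Lie group $\mathsf G$ acts freely and properly on $Q$, preserves $g$, $V$ and $\D$, and has orbits complementary to $\D$.
Invariant frames of $\D$ then correspond to frames on $Q/\mathsf G$.

\begin{corollary}\label{cor:normal}
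Suppose that a Chaplygin system has a $\mathsf G$-invariant full set of diagonal integrals in an invariant frame.
Near any nondegenerate critical point $x^0$ of $V$ on $Q/\mathsf G$, there are coordinates in which $H$ has the form \eqref{eq:H}, with $\Phi_i=\Phi_i(x_i)$ and $U_i=U_i(x_i)$, and the reduced equations are
\begin{equation}\label{eq:reduced}
  \dot x_i=a_i(x)\pd{H}{p_i},\qquad \dot p_i=-a_i(x)\pd{H}{x_i},\qquad a_i>0 .
\end{equation}
\end{corollary}

\begin{proof}
The rescaling in Theorem~\ref{thm:Stackel} preserves invariance, so Eqs.~\eqref{eq:sep} and \eqref{eq:canonical} descend to $Q/\mathsf G$.
Replacing $U$ by $U-\Phi\lambda^0$ only shifts $F$ by the constant $\lambda^0$, so we may assume that $U(x^0)=0$.
Since $V=\sum_iw_iU_i$, we then have
\begin{equation}\label{eq:Hessian}
  dU_i=0,\qquad e_je_iV=\delta_{ij}\,w_i\,e_ie_iU_i\qquad\text{at }x^0 .
\end{equation}
Hence $e_ie_iU_i\ne0$ at $x^0$, and $e_iU_i$ vanishes only on a hypersurface nearby.
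Off this hypersurface, the span of $\{e_j\}_{j\ne i}$ is $\ker dU_i$.
By continuity this span is integrable near $x^0$.
Let $x_i$ be a first integral of it with $a_i=e_ix_i>0$.
Then $e_i=a_i\partial_i$, and functions of type $i$ are functions of $x_i$.
\end{proof}

The same proof works near any point if, for each $i$, some function of type $i$ has nonzero differential on a dense set.

\begin{remark}\label{rem:realize}
All choices of $\Phi$ (with $w_i>0$), $U$, and $a_i>0$ occur.
Indeed, add coordinates $z_1,\dots,z_k$, impose $\dot x_i=a_i\dot z_i$, and use the metric $\sum_i\big(dz_i^2/w_i+(dx_i-a_i\,dz_i)^2\big)$.
The brackets of the fields $e_i=\partial_{z_i}+a_i\partial_{x_i}$ lie in the span of the $\partial_{x_j}$, which is $\D^\perp$.
Reduction by translations in $z$ gives Eq.~\eqref{eq:reduced}.
\end{remark}

\section{Nonholonomic Arnold--Liouville Theorem}\label{sec:AL}
\subsection{Statement of the Results}
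From now on we consider Eqs.~\eqref{eq:H} and \eqref{eq:reduced} on $B\times\R^k$, where $B=I_1\times\dots\times I_k$ is a product of open intervals.
We fix $\Phi$ and the $a_i$, and call $c_i=w_ia_i$ the \emph{rates}.
The \emph{separable potential} $U$ ranges over $\U=\prod_iC^\infty(I_i)$, with the topology of uniform convergence of all derivatives on compact sets.
Let $\U_0\subset\U$ be the open set on which $V=\sum_iw_iU_i$ has a nondegenerate local minimum in $B$.

A \emph{leaf} is a connected component of a level set $F=\lambda$.
It is \emph{regular} if $dF$ has rank $k$ on it.
By Eqs.~\eqref{eq:sep} and \eqref{eq:dF}, the motion on a leaf is given by Eq.~\eqref{eq:clocks}, and a compact regular leaf is a torus $\Gamma_1\times\dots\times\Gamma_k$, where $\Gamma_i$ is a regular closed component of $\{h_i=0\}$.
We call it \emph{linearizable} if some homeomorphism onto $\T^k$ maps its orbits onto those of a constant vector field.

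\begin{definition}
The system is \emph{bi-St\"ackel} if there are a St\"ackel matrix $\Psi=(\Psi_{i\alpha}(x_i))$ and a function $N>0$ on $B$ such that
\begin{equation}\label{eq:bi}
  \sum_ic_i(x)\,\Psi_{i\alpha}(x_i)=N(x)\,\delta_{1\alpha}.
\end{equation}
\end{definition}

Put $\hat c_l=c_l/c_k$.
For $i\ne j$ and any $l$, define
\begin{equation}\label{eq:S}
  S_{ij}^l=\frac1{\hat c_l}\Big(\partial_i\partial_j\hat c_l-(\partial_i\ln\hat c_j)\,\partial_j\hat c_l-(\partial_j\ln\hat c_i)\,\partial_i\hat c_l\Big).
\end{equation}
Since $S_{ij}^i=\partial_i\partial_j\ln\hat c_i-(\partial_i\ln\hat c_j)(\partial_j\ln\hat c_i)$, we have
\begin{equation}\label{eq:trace}
  S_{ij}^i-S_{ij}^j=\partial_i\partial_j\ln(c_i/c_j).
\end{equation}

\begin{theorem}[Nonholonomic Arnold--Liouville]\label{thm:AL}
The following are equivalent:
\begin{enumerate}
\item[(i)] The system is bi-St\"ackel.
\item[(ii)] All $S_{ij}^l$ vanish on $B$.
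\item[(iii)] For every $U\in\U$, every compact regular leaf is linearizable.
\end{enumerate}
If these conditions hold, then the motion is given in the time $d\tau=N\,dt$ by the quadratures
\begin{equation}\label{eq:quad}
  \sum_i\int\frac{\Psi_{i\alpha}(x_i)\,dx_i}{\pm\sqrt{2\big(\Phi_i(x_i)\lambda-U_i(x_i)\big)}}=\delta_{1\alpha}\,\tau+\mathrm{const}.
\end{equation}
In addition, each compact regular leaf has smooth angle coordinates that are linear in $\tau$, and the measure $N^{-1}|\det\Psi/\det\Phi|\,dx\,dp$ is invariant.

If the conditions fail and the rates are real-analytic, then every $U$ in an open dense subset of $\U_0$ has a compact regular leaf that is not linearizable.
\end{theorem}

\begin{theorem}[Invariant measures]\label{thm:measure}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\partial_i\partial_j\ln(c_i/c_j)=0$ on $B$ for all $i\ne j$.
\item[(ii)] There is a function $\rho>0$ on $B$ such that $\rho\,dx\,dp$ is invariant for every $U\in\U$.
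\item[(iii)] For every $U\in\U$, there is an invariant measure on $B\times\R^k$ with a continuous positive density.
\end{enumerate}
If these conditions fail and the rates are real-analytic, then no $U$ in an open dense subset of $\U_0$ admits a measure as in (iii).
\end{theorem}

\subsection{Two Lemmas}
The first lemma is the classical test of Levi-Civita \cite{LC} and Eisenhart \cite{Ei}, applied to the rates in place of the metric.
We include the short proof.

\begin{lemma}\label{lem:LC}
The system is bi-St\"ackel if and only if all $S_{ij}^l$ vanish.
\end{lemma}

\begin{proof}
Consider the linear system
\[
  \partial_j\psi_i=0\quad(j\ne i),\qquad \partial_i\psi_i=-\frac1{\hat c_i}\sum_l\psi_l\,\partial_i\hat c_l .
\]
Its solutions are the columns $(\psi_i(x_i))$ for which $\sum_i\hat c_i\psi_i$ is constant.
Applying $\partial_j$ to the second equation and using the system, we find that its compatibility conditions are $\sum_l\psi_l\hat c_lS_{ij}^l=0$.
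Since $B$ is simply connected, the Frobenius theorem shows that there is an invertible matrix $\Psi$ of solutions if and only if all $S_{ij}^l$ vanish.

Given such a matrix, we multiply it on the right by a constant matrix so that $\hat c\,\Psi=(1,0,\dots,0)$.
This is Eq.~\eqref{eq:bi} with $N=c_k$.
Conversely, if Eq.~\eqref{eq:bi} holds, the last $k-1$ columns of $\Psi$ are solutions and span the hyperplane $\sum_i\hat c_i\psi_i=0$.
The solution $(0,\dots,0,1)^T$ completes them to an invertible matrix.
\end{proof}

The second lemma shows how the same expression enters the dynamics.

\begin{lemma}\label{lem:average}
Let $n_1,\dots,n_k$ be positive integers.
Let $\xi_1,\dots,\xi_k$ be $2\pi$-periodic functions with zero mean, and let $u_1,\dots,u_k$ be functions near $0\in\R^k$ with $u_l(0)=1$.
These functions may depend smoothly on $r$, on $\nu\in\R^k$, and on other parameters.
For small $r$, the solution of
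\begin{equation}\label{eq:torus}
  \dot\theta_l=(n_l+r^2\nu_l)\,u_l\big(r\xi_1(\theta_1),\dots,r\xi_k(\theta_k)\big)
\end{equation}
with initial value $\theta$ satisfies $\theta(2\pi)-\theta-2\pi n=2\pi r^2G$, where $G$ is smooth in all variables.
At $r=0$,
\begin{equation}\label{eq:G}
  G_l=\nu_l+n_l\sum_{s,m}\Big(\tfrac12\partial_s\partial_mu_l-\partial_mu_l\,\partial_su_m\Big)(0)\,K_{sm}(\theta),
\end{equation}
where $K_{sm}(\theta)=\frac1{2\pi}\int_0^{2\pi}\xi_s(\theta_s+n_st)\,\xi_m(\theta_m+n_mt)\,dt$.
\end{lemma}

\begin{proof}
Treat the $r$ on which $\xi$ and $u$ depend as a separate parameter, and expand the solution as $\theta+nt+r\theta^{(1)}+r^2\theta^{(2)}+O(r^3)$.
Evaluate $\xi_s$ at $\theta_s+n_st$ and the derivatives of $u_l$ at $0$.
Then
\[
  \dot\theta_l^{(1)}=n_l\sum_s\partial_su_l\,\xi_s,\qquad
  \dot\theta_l^{(2)}=\nu_l+n_l\sum_m\partial_mu_l\,\xi_m'\,\theta_m^{(1)}+\frac{n_l}2\sum_{s,m}\partial_s\partial_mu_l\,\xi_s\xi_m .
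\]
The $\xi_s$ have zero mean, so $\theta^{(1)}(2\pi)=\theta^{(1)}(0)=0$ for all values of the parameters.
Hence the displacement is $r^2$ times a smooth function.
Integration by parts gives
\[
  \int_0^{2\pi}\xi_m'\,\theta_m^{(1)}\,dt=-\frac1{n_m}\int_0^{2\pi}\xi_m\,\dot\theta_m^{(1)}\,dt=-2\pi\sum_s\partial_su_m\,K_{sm},
\]
and Eq.~\eqref{eq:G} follows.
\end{proof}

\subsection{Resonant Leaves}
The following result is the key to both theorems.

\begin{proposition}\label{prop:key}
Let $U\in\U_0$ have a nondegenerate minimum at $x^0$, and suppose that $S_{ij}^l(x^0)\ne0$ for some $i\ne j$ and some $l$.
Then every neighborhood of $U$ contains a nonempty open set of potentials, each of which has a compact regular leaf that is not linearizable.
If $S_{ij}^i(x^0)\ne S_{ij}^j(x^0)$, this open set can be chosen so that none of its members admits an invariant measure with a continuous positive density.
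\end{proposition}

\begin{proof}
\textsf{Step 1: Normalization.}
Take $x^0=0$.
As in Eq.~\eqref{eq:Hessian}, we may assume that $U_s(0)=U_s'(0)=0$ and $U_s''(0)>0$ for all $s$.
The frequencies at the equilibrium are $c_s(0)\sqrt{U_s''(0)}$.
By the prime number theorem, the vectors of distinct primes have dense directions in the positive orthant.
So, after adding small multiples of $x_s^2$ to the $U_s$, the frequencies are proportional to distinct primes $n_1,\dots,n_k$.

\smallskip
\textsf{Step 2: A family of small tori.}
Put $\chi_i(y)=y^{n_j+1}$, $\chi_j(y)=y^{n_i+1}$, and $\chi_s=0$ for $s\ne i,j$.
Let $r$, $\kappa$ and $\mu=(\mu_1,\dots,\mu_{k-1},0)$ be small, and let $\epsilon\in\R^k$ be near $\mathbf 1=(1,\dots,1)$.
For $r\ne0$, consider the potential and the level
\begin{equation}\label{eq:Ustar}
  U_s^*=U_s+\tfrac12\mu_sx_s^2+\kappa r^2\chi_s(x_s/r),\qquad \lambda=r^2\Phi(0)^{-1}\epsilon .
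\end{equation}
In the variables $x_s=ry_s$ and $p_s=r\eta_s$, Eq.~\eqref{eq:clocks} keeps its form, with rates $c_s(ry)$ and with $h_s$ replaced by
\[
  \hat h_s=\tfrac12\eta_s^2+r^{-2}U_s(ry_s)+\tfrac12\mu_sy_s^2+\kappa\chi_s(y_s)-\Phi_s(ry_s)\Phi(0)^{-1}\epsilon .
\]
This function extends smoothly to $r=0$.
When $r$, $\kappa$ and $\mu$ vanish, its zero set is the ellipse $\eta_s^2+U_s''(0)y_s^2=2\epsilon_s$.
For nearby parameters the zero set therefore has a regular closed component near this ellipse.

Let $2\pi/\Omega_s$ be the period of the Hamiltonian flow of $\hat h_s$ on this component.
Let $\theta_s$ be the angle that grows at the rate $\Omega_s$ under that flow and vanishes at the right turning point.
Write $y_s=\bar y_s+\xi_s(\theta_s)$, where $\xi_s$ has zero mean.
The function $\xi_s$ is even, and $\Omega_s$, $\bar y_s$, $\xi_s$ depend smoothly on $(r,\mu,\kappa,\epsilon)$.

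The motion on the leaf is $\dot\theta_s=\Omega_sc_s(ry)$.
Change time so that $\dot\theta_k=n_k$.
Then
\[
  \dot\theta_s=\omega_s\,u_s(r\xi),\qquad
  \omega_s=n_k\frac{\Omega_s}{\Omega_k}\,\hat c_s(r\bar y),\qquad
  u_s(z)=\frac{\hat c_s(r\bar y+z)}{\hat c_s(r\bar y)} .
\]
Let $\Delta(r,\mu,\kappa,\epsilon,\theta)=\theta(2\pi)-\theta-2\pi n$.
Its last component is zero, and we regard it as an element of $\R^{k-1}$.

When $r$, $\kappa$ and $\mu$ vanish, $\omega=n$ and the matrix $(\partial\omega_s/\partial\mu_m)_{s,m<k}$ is diagonal and invertible.
So, for $\nu=(\nu_1,\dots,\nu_{k-1},0)$ in any given bounded set and for small $r$, $\kappa$ and $\epsilon-\mathbf 1$, we can solve $\omega=n+r^2\nu$ smoothly for $\mu$.
With this $\mu$, Lemma~\ref{lem:average} gives
\begin{equation}\label{eq:Delta}
  \Delta=2\pi r^2\,G(r,\nu,\kappa,\epsilon,\theta).
\end{equation}
At $r=0$ the function $\mu$ does not depend on $\nu$, and so $\partial_\nu G$ is the identity there.

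\smallskip
\textsf{Step 3: Twist.}
In this step $\kappa=0$.
Changing the signs of $r$ and $y_s$ together preserves $\hat h_s$, so $\omega$ is even in $r$.
At $r=0$ it is independent of $\epsilon$.
Thus $\partial_\epsilon\omega=r^2T_0$ with a smooth matrix $T_0$.
By Eq.~\eqref{eq:Delta}, the derivative of $\Delta$ at fixed $\mu$ is
\[
  \partial_\epsilon\Delta=2\pi r^2\,(\partial_\nu G\;T_0+\partial_\epsilon G).
\]
Let $r\to0$ with $\nu$ bounded and $\epsilon=\mathbf 1$.
Then $\mu\to0$, and the matrix in parentheses tends to the $(k-1)\times k$ matrix $T=(T_0+\partial_\epsilon G)|_{r=0}$.
This matrix is independent of $\nu$ and $\theta$, since in the limit the $\xi_s$ are multiples of $\cos\theta_s$ and the $n_s$ are distinct.

Now add $\beta_sx_s^4$ to $U_s$ for $s<k$.
This adds $r^2\beta_sy_s^4$ to $\hat h_s$.
It does not change $G|_{r=0}$, and it changes $r\bar y$ by $O(r^3)$.
By the standard frequency correction for a quartic oscillator, it changes $\Omega_s$ by $3r^2\beta_s\epsilon_s/\Omega_s^3+O(r^3)$.
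Hence it adds $\operatorname{diag}\big(3n_s\beta_s/U_s''(0)^2\big)$ to the block formed by the first $k-1$ columns of $T$.
The determinant of this block is therefore a nonzero polynomial in $\beta$.
After an arbitrarily small change of $U$, we may assume that $T$ has rank $k-1$.

\smallskip
\textsf{Step 4: The resonant term.}
In this step $r=0$ and $\epsilon=\mathbf 1$.
Write $\xi_s=\sum_{d\ge1}A_{s,d}\cos d\theta_s$.
For $s\ne m$ the integers $n_s$ and $n_m$ are coprime, so
\begin{equation}\label{eq:K}
  K_{sm}=\tfrac12\sum_{d\ge1}A_{s,dn_m}A_{m,dn_s}\cos d(n_m\theta_s-n_s\theta_m).
\end{equation}
Only harmonics of order at least two occur here.
For $s\ne i,j$ the $s$-th oscillator is harmonic, so $K_{sm}=0$ for $s\ne m$ unless $\{s,m\}=\{i,j\}$.

The $i$-th oscillator satisfies
\[
  \Omega_i^2\,y_i''+\big(U_i''(0)+\mu_i\big)y_i=-\kappa(n_j+1)\,y_i^{n_j},
\]
and $y_i=A\cos\theta_i$ with $A>0$ when $\kappa=0$.
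So the part of $\xi_i$ made of the harmonics of order $d\ge2$ is $O(\kappa)$.
For these $d$, the derivative $\partial_\kappa A_{i,d}$ at $\kappa=0$ equals $(n_j+1)/\big((d^2-1)\Omega_i^2\big)$ times the $d$-th cosine coefficient of $(A\cos\theta_i)^{n_j}$.
It is positive for $d=n_j$ and zero for $d>n_j$.
The same holds with $i$ and $j$ exchanged.
Therefore
\[
  K_{ij}=K\kappa^2\cos\Theta+O(\kappa^3),\qquad \Theta=n_j\theta_i-n_i\theta_j,\qquad K>0,
\]
and the expansion may be differentiated in $\theta$.

The $K_{ss}$ do not depend on $\theta$.
In the $s$-th component of Eq.~\eqref{eq:G}, the coefficients of $K_{ij}$ and $K_{ji}$ add up to $n_sS_{ij}^s(0)$.
We conclude that, for some functions $g_s(\kappa)$,
\begin{equation}\label{eq:G0}
  G_s|_{r=0}=\nu_s+g_s(\kappa)+n_sS_{ij}^s(0)\,K\kappa^2\cos\Theta+O(\kappa^3).
\end{equation}

\smallskip
\textsf{Step 5: Closing one orbit but not the others.}
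Keep $\epsilon=\mathbf 1$, and fix a point $\theta^*$ at which $\Theta=\pi/2$.
By the implicit function theorem, there is a smooth $\nu(r,\kappa)$ for which $G$ vanishes at $\theta^*$.
With this $\nu$, define smooth functions $\sigma_1$ and $\sigma_2$ of $(r,\kappa)$ by
\[
  \sigma_1=G_l|_{\theta=0},\qquad
  \det\big(I+2\pi r^2\,\partial_\theta G|_{\theta^*}\big)=1+2\pi r^2\sigma_2,
\]
where the determinant is $k\times k$ and $G_k=0$.
Equation~\eqref{eq:G0} gives
\begin{align*}
  \sigma_1(0,\kappa)&=n_lS_{ij}^l(0)\,K\kappa^2+O(\kappa^3),\\
  \sigma_2(0,\kappa)&=-n_in_j\big(S_{ij}^i(0)-S_{ij}^j(0)\big)K\kappa^2+O(\kappa^3).
\end{align*}

We now choose $r$ first and $\kappa$ second.
Fix $r>0$ so small that, at $\kappa=0$, we have $\partial_\kappa^2\sigma_1\ne0$, the matrix $\partial_\epsilon\Delta$ has rank $k-1$ at $\theta^*$, and $U^*$ lies in the given neighborhood, which we take to be open.
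For all sufficiently small $\kappa\ne0$, the last two properties persist and $\sigma_1\ne0$.
Under the second hypothesis of the proposition, we arrange $\sigma_2\ne0$ in the same way.
For the resulting potential $U^*$ we have a leaf on which
\begin{equation}\label{eq:bad}
  \Delta(\theta^*)=0,\qquad \Delta(0)\ne0,
\end{equation}
and, under the second hypothesis,
\begin{equation}\label{eq:det}
  \det\big(I+\partial_\theta\Delta(\theta^*)\big)\ne1 .
\end{equation}

For any potential near $U^*$, the closed components and their angles persist, and $\Delta$ is $C^1$-close to the one for $U^*$ as a function of $(\epsilon,\theta)$.
The map $\epsilon\mapsto\Delta(\theta^*)$ for $U^*$ is a submersion at its zero $\mathbf 1$.
So the perturbed map has a zero near $\mathbf 1$.
The inequalities in Eqs.~\eqref{eq:bad} and \eqref{eq:det} persist there.
Thus every potential in a neighborhood of $U^*$ has a leaf with the same properties.

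\smallskip
\textsf{Step 6: Conclusion.}
By Eq.~\eqref{eq:bad}, the orbit through $\theta^*$ is closed and has the primitive homology class $n$.
If the leaf were linearizable, all of its orbits would be closed with class $\pm n$.
Since $\dot\theta_k=n_k$, they would all close at time $2\pi$ with $\Delta=0$.
This contradicts $\Delta(0)\ne0$.

Finally, consider the flow on $B\times\R^k$ over one period of the closed orbit.
It preserves $dF$, so its Jacobian determinant equals that of the Poincar\'e map within the leaf.
The latter does not depend on the time parametrization and is the determinant in Eq.~\eqref{eq:det}.
A continuous positive invariant density would force this determinant to be $1$.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:AL}]
Lemma~\ref{lem:LC} shows that (i) and (ii) are equivalent.

Assume (i).
Since $\dot x_i=c_ip_i$, Eq.~\eqref{eq:bi} gives Eq.~\eqref{eq:quad}.
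On a compact regular leaf, the form $dx_i/p_i$ extends to a smooth nonvanishing one-form $d\tau_i$ on $\Gamma_i$, namely the time form of the Hamiltonian flow of $h_i$.
The forms $\zeta_\alpha=\sum_i\Psi_{i\alpha}\,d\tau_i$ are closed and pointwise independent, and they take the values $N\delta_{1\alpha}$ on the vector field.
Their period matrix $\Pi_{\alpha i}=\oint_{\Gamma_i}\Psi_{i\alpha}\,d\tau_i$ satisfies
\[
  \det\Pi=\int\det\Psi\;d\tau_1\cdots d\tau_k\ne0 .
\]
So $\vartheta=2\pi\,\Pi^{-1}\!\int\zeta$ is a local diffeomorphism from the leaf to $\T^k$.
It induces an isomorphism of fundamental groups, and hence it is a diffeomorphism.
The vector $d\vartheta/d\tau$ is constant, which proves (iii).

If $Y$ is the vector field \eqref{eq:reduced} and $\rho$ is a function on $B$, then
\begin{equation}\label{eq:div}
  \operatorname{div}(\rho Y)=\sum_i\partial_i(\rho a_i)\,w_ip_i .
\end{equation}
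By Cramer's rule, $w_i\det\Phi$ and $c_i\det\Psi/N$ are cofactors that omit the $i$-th row, and so they do not depend on $x_i$.
Hence $\rho=N^{-1}|\det\Psi/\det\Phi|$ satisfies $\partial_i(\rho a_i)=0$, and the stated measure is invariant.

If (ii) fails at a point $x^0$, apply Proposition~\ref{prop:key} to $U_s=(x_s-x_s^0)^2$.
This shows that (iii) fails.

Suppose in addition that the rates are analytic.
Then the points at which some $S_{ij}^l$ is nonzero are dense in $B$.
Let $U\in\U_0$ be normalized as in Eq.~\eqref{eq:Hessian} at its minimum, and take such a point $x^1$ close to the minimum.
Subtract from each $U_s$ its first-order Taylor polynomial at $x_s^1$.
This is a small change, and it produces a nondegenerate minimum at $x^1$.
By Proposition~\ref{prop:key}, the set of potentials with a non-linearizable compact regular leaf therefore has dense interior in $\U_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
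Since $w_i\det\Phi$ does not depend on $x_i$, we have $\partial_i\partial_j\ln(w_i/w_j)=0$.
So (i) says that the form $\sum_i\partial_i\ln a_i\,dx_i$ is closed.
Write it as $-d\ln\rho$.
Then Eq.~\eqref{eq:div} gives (ii), and (ii) clearly implies (iii).

If (i) fails at $x^0$, then $S_{ij}^i(x^0)\ne S_{ij}^j(x^0)$ for some $i\ne j$ by Eq.~\eqref{eq:trace}.
In particular one of these two numbers is nonzero, so both hypotheses of Proposition~\ref{prop:key} hold.
The failure of (iii) and the last assertion now follow as in the previous proof.
\end{proof}

\begin{remark}
The sufficiency argument in Theorem~\ref{thm:AL} is the classical one of Jacobi and St\"ackel.
Quadratures of the form \eqref{eq:quad}, with arbitrary functions of one variable in the denominators, also appear in Ferapontov's integration of weakly nonlinear systems of hydrodynamic type \cite{Fe}.
The point here is that constraints allow the matrix in the numerators to be independent of the one that defines the integrals, and that no other choice of rates has property (iii).
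\end{remark}

\subsection{Comparison with Chaplygin Hamiltonization}
A function $f>0$ on $B$ is a \emph{reducing multiplier} if, in the time $d\tau=f\,dt$, the reduced motions are those of the unconstrained Lagrangian obtained by rewriting the reduced Lagrangian in this time.
In our case that Lagrangian is $\frac12\sum_if^2(dx_i/d\tau)^2/(w_ia_i^2)-V$.

\begin{proposition}\label{prop:multiplier}
The function $f$ is a reducing multiplier if and only if each $b_i=a_i/f$ depends only on $x_i$.
\end{proposition}

\begin{proof}
Write the unconstrained system in the form \eqref{eq:Hamel}, using the frame $b_i\partial_i$.
Its momenta and Hamiltonian are our $p_i$ and $H$.
Its equations differ from Eq.~\eqref{eq:reduced}, written in the time $\tau$, by the terms
\[
  \sum_{j\ne i}w_jp_j\big(b_i(\partial_i\ln b_j)\,p_j-b_j(\partial_j\ln b_i)\,p_i\big).
\]
These vanish identically if and only if $\partial_jb_i=0$ for all $j\ne i$.
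\end{proof}

Thus a multiplier exists exactly when Eq.~\eqref{eq:bi} holds with $\Psi_i=\Phi_i/b_i(x_i)$ for some positive functions $b_i$, that is, when the second St\"ackel matrix is the first one with rescaled rows.
Table~\ref{tab} collects the three criteria.
For $k=2$ they coincide, in agreement with Chaplygin's theorem \cite{Ch}.

\begin{table}[htbp]
\centering
\caption{Properties of a separable Chaplygin system, required for all separable potentials. Each row implies the next.}
\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||l|}
\hline
{\sf Property} & {\sf Necessary and sufficient condition}\\\hline\hline
Reducing multiplier & $c_i=f(x)\,b_i(x_i)\,(\Phi^{-1})_{1i}$\\\hline
Linearizable tori & $c_i=N(x)\,(\Psi^{-1})_{1i}$ for some St\"ackel matrix $\Psi$\\\hline
Invariant measure & $\partial_i\partial_j\ln(c_i/c_j)=0$ for all $i\ne j$\\\hline
\end{tabular}
\end{table}

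\section{Application to Examples}\label{sec:examples}
\subsection{The Right Quasivelocities}
In \cite{OB}, the vertical disk and the knife edge are solved by separation of variables, while the snakeboard and the Chaplygin sleigh are treated as non-separable.
All four separate in suitable quasivelocities.

For the disk and the knife edge, take the turning and the forward-moving vector fields.
Their bracket is a sideways translation, which is orthogonal to $\D$, and their lengths are constant.
The potential of the knife edge is unchanged by turning.
So Theorem~\ref{thm:Stackel}(ii) holds with a constant $\Phi$.
For the snakeboard, the solution found in \cite{OB} is linear in three constants, and the energy is a diagonal quadratic form in them.
It therefore separates in the frame dual to the three corresponding one-forms.

\begin{example}[The Chaplygin sleigh]
Let $M$ be the mass, $a$ the distance from the contact point to the center of mass, and $I$ the moment of inertia about the contact point.
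Put $b=a\sqrt{M/I}$.
The fields
\[
  u_1=(\cos\theta\,\partial_x+\sin\theta\,\partial_y)/\sqrt M,\qquad u_2=\partial_\theta/\sqrt I
\]
form an orthonormal frame of $\D$, and $P[u_1,u_2]=-(b/\sqrt I)\,u_2$.
On the cover $\theta\in\R$, set
\[
  e_1=\cos(b\theta)\,u_1-\sin(b\theta)\,u_2,\qquad e_2=\sin(b\theta)\,u_1+\cos(b\theta)\,u_2 .
\]
Then $[e_1,e_2]=[u_1,u_2]+(b/\sqrt I)\,u_2$, so $P[e_1,e_2]=0$.
The equation separates with constant $\gamma_1$ and $\gamma_2$.
For $\gamma_1=0$ we recover the equation $\dot\theta=\omega\cos b\theta$ of \cite{OB}.
\end{example}

\subsection{A Constrained Particle in Euclidean Space}
Consider a unit mass in $\R^{2k}=\{(x,z)\}$ with constraints and potential
\begin{equation}\label{eq:particle}
  \dot z_i=f_i(x)\,\dot x_i\quad(i=1,\dots,k),\qquad V=\sum_iU_i(x_i).
\end{equation}
Put $a_i=(1+f_i^2)^{-1/2}$ and $e_i=a_i(\partial_{x_i}+f_i\partial_{z_i})$.
Each $e_i$ is a unit vector in the $(x_i,z_i)$-plane.
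Its derivatives lie in that plane and are orthogonal to $e_i$, and hence to $\D$.
So the Hamel coefficients vanish, and the system separates with $\Phi$ constant, $w_i=1$ and $c_i=a_i$.

\begin{example}[Integrable without a reducing multiplier]
Let $u_i=4i+\tanh x_i$, and define $f_i>0$ on $\R^k$ by
\[
  1+f_i^2=\prod_{j\ne i}(u_i-u_j)^2 .
\]
Lagrange's identity $\sum_iu_i^{k-\alpha}/\prod_{j\ne i}(u_i-u_j)=\delta_{1\alpha}$ gives Eq.~\eqref{eq:bi} with $\Psi_{i\alpha}=(-1)^{k-i}u_i^{k-\alpha}$ and $N=1$.
So for every $k$ and all $U_i$ the system is integrable by quadratures, and the reduced motion on each compact regular leaf is linear in the physical time.
For $k\ge3$ the ratio $a_1/a_2$ depends on $x_3$, so by Proposition~\ref{prop:multiplier} there is no reducing multiplier.
\end{example}

\begin{example}[A single constraint]\label{ex:single}
Let $k\ge3$, and let $f_3=f_3(x_1,x_2)$ be the only nonzero $f_i$.
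The measure $dx\,dp$ is invariant.
Any index can play the role of $k$ in Eq.~\eqref{eq:S}, and we normalize by $c_1=1$.
The only component that can be nonzero is then $S_{12}^3=\partial_1\partial_2a_3/a_3$.
So the Arnold--Liouville property holds exactly when $(1+f_3^2)^{-1/2}$ is the sum of a function of $x_1$ and a function of $x_2$.
For the constraint $\dot z_3=(x_1+x_2)\dot x_3$ it fails on an open dense subset of $\U_0$.

If instead $f_1=x_1x_2$ is the only nonzero $f_i$, then $\partial_1\partial_2\ln(c_1/c_2)\not\equiv0$.
This system is separable, but for generic $U\in\U_0$ it has no invariant measure with a continuous positive density.
\end{example}

\begin{example}[Separable, measure-preserving, and chaotic]
Let $k=3$ and $U=0$, and let $x$ range over $\R^3/\mathbb Z^3$.
Take nonnegative $1$-periodic functions $\chi_1,\chi_2$ of mean one, supported modulo $1$ in $(0,\frac12)$ and $(\frac12,1)$ respectively.
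Let $L$ be an integer larger than their maxima.
Choose the $f_i$ so that, up to a common constant factor,
\[
  c_1=1,\qquad c_2=L+\chi_1(x_1)\sin2\pi(x_3-Lx_1),\qquad c_3=L+\chi_2(x_1)\sin2\pi(x_2-Lx_1).
\]
The $p_i$ are integrals in involution, and $dx\,dp$ is invariant because $\partial_ic_i=0$.

On the torus $p=(1,1,1)$, put $y_s=x_s-Lx_1$ for $s=2,3$.
The return map to $x_1=0$ is the shear $y_2\mapsto y_2+\sin2\pi y_3$ followed by the shear $y_3\mapsto y_3+\sin2\pi y_2$.
It fixes the four points $(\pm\frac14,\pm\frac14)$, with rotation vectors $(\pm1,\pm1)$.
Llibre and MacKay \cite{LM} proved that a homeomorphism of $\T^2$ isotopic to the identity has positive topological entropy if it has three periodic orbits with non-collinear rotation vectors.
So the flow on this leaf has positive topological entropy.
\end{example}

\section{Conclusion and Future Work}
We characterized orthogonal separation for the nonholonomic Hamilton--Jacobi equation, and showed that the right variables are quasivelocities with vanishing Hamel coefficients.
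For Chaplygin systems, one St\"ackel matrix supplies the integrals and the invariant tori.
A second one is necessary and sufficient for the motion on these tori to be linearizable for all separable potentials.
This condition lies strictly between Hamiltonization by a multiplier and measure-preservation when $k\ge3$.

The following questions are not settled here:
\begin{itemize}
\item \emph{Exceptional potentials.}
The negative half of Theorem~\ref{thm:AL} concerns generic potentials.
It would be interesting to describe the individual potentials with linearizable tori for a system that is not bi-St\"ackel.
\smallskip
\item \emph{Quadratures without linear flows.}
The first system of Example~\ref{ex:single} is triangular, so it is solvable by quadratures even when its tori are not linearizable.
We do not know whether every such case has a similar structure.
\smallskip
\item \emph{Other kinds of separation.}
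We have not treated non-orthogonal frames, or reduction by groups whose orbits have tangent directions in $\D$.
\end{itemize}

\end{document}
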